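\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[2]{\medskip\emph{STEP #1: #2}}

\begin{document}

\title{Global solutions for 1D cubic focusing dispersive equations with typical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one dimensional Schr\"odinger flows with a cubic nonlinearity which may be focusing, and which need not have any conservation law. For $L^2$ data of size $\eps$, Ifrim and Tataru proved that the solutions exist on the $\eps^{-8}$ time-scale. Global dispersive bounds are ruled out in general by small solitons.

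Here we show that this obstruction is exceptional. If the Fourier transform of the data is small and has a logarithmic modulus of continuity, then the solution is global, satisfies $L^6$ Strichartz and bilinear $L^2$ bounds, and exhibits modified scattering. This applies, with overwhelming probability, to any data which is small in $L^2$ with a logarithmic weight, once its sign is chosen at random on each unit interval. By comparison, the classical theory requires a weight $\la x\ra^s$ with $s>\frac12$. With no weight at all, the typical lifespan is at least $\exp(\eps^{-1/2})$. For the dispersive bounds, both the logarithmic weight and the exponential time-scale are optimal up to the values of the exponents.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The long time behavior of small solutions to one dimensional cubic dispersive flows is at present described by two separate theories.

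The first one applies to data which is \emph{localized}. If the data is small in a Sobolev space with a weight $\la x\ra^s$, $s>\frac12$, then the solution is global, regardless of the sign of the nonlinearity, and behaves like a linear wave with a logarithmic phase correction. For the cubic NLS this \emph{modified scattering} goes back to Ozawa~\cite{Ozawa} and Hayashi--Naumkin~\cite{HN}. Other proofs are in \cite{LS,KP,IT-NLS}, and the inverse scattering approach is in \cite{DZ,BJM}.

The second one, due to Ifrim and Tataru, applies to \emph{non-localized} data, and there the sign is essential. They conjectured that for data of size $\eps\ll1$, defocusing flows have global dispersive solutions, while focusing flows have solutions on the $\eps^{-8}$ time-scale; see the survey \cite{IT-conj}. They proved both statements for semilinear \cite{IT1,IT2} and for quasilinear \cite{IT3} Schr\"odinger flows. The defocusing result has since been extended to other dispersion relations \cite{IT4} and to negative Sobolev spaces \cite{IMT}. In this theory the dispersive character of the solutions is expressed by $L^6$ Strichartz and bilinear $L^2$ bounds, and no asymptotic state is identified.

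\medskip

What stands in the way of a global theory in the focusing case is the existence of small solitons. However, these are very special solutions: a soliton of mass $\eps^2$ has a phase which is coherent over a length $\eps^{-2}$. This leads to the following question:
\begin{center}
\emph{What is the long time behavior of a typical small solution to a focusing flow?}
\end{center}
Our answer is that, up to a logarithmic weight which cannot be removed, typical $L^2$ solutions are global. They satisfy the same bounds as in the defocusing case, and also have the same asymptotic form as in the localized case.

\subsection{Cubic NLS problems in one space dimension}
We work with the model introduced in \cite{IT1,IT2},
\begin{equation}\label{nls}
iu_t+u_{xx}=C(u,\bar u,u),\qquad u(0)=u_0,
\end{equation}
where, with the unitary Fourier transform and $\xi_2=\xi_1+\xi_3-\xi$,
\[
\widehat{C(u,\bar u,u)}(\xi)=\frac1{2\pi}\iint c(\xi_1,\xi_2,\xi_3)\,\hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\,d\xi_1d\xi_3 .
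\]
The symbol $c$ is taken to be symmetric in $\xi_1,\xi_3$, and we assume the following:
\begin{enumerate}[label=(H\arabic*)]
\item Regularity: $c$ is smooth, and is bounded together with all its derivatives.
\item Real diagonal: the function $\kappa(\xi):=c(\xi,\xi,\xi)$ is real valued.
\end{enumerate}
The second condition is weaker than the one in \cite{IT2}, where $c(\xi,\xi,\eta)$ is required to be real for all $\xi,\eta$. No sign condition is imposed. The choice $c=-2$ gives the focusing cubic NLS,
\begin{equation}\label{nls3}
iu_t+u_{xx}=-2|u|^2u,
\end{equation}
but in general \eqref{nls} has no conservation laws.

It is proved in \cite[Section 3]{IT1}, using only (H1), that for small $L^2$ data the Picard iterates for \eqref{nls} converge in a subspace of $C([0,1];L^2)$. By \emph{the solution} to \eqref{nls} we mean this one, continued for as long as it stays small in $L^2$. We only discuss positive times, as the hypotheses are invariant under $u(t)\to\bar u(-t)$.

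\subsection{The main results}
Fix an even function $\chi\in C_c^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We use the dyadic partition of the physical space
\[
\chi_0=\chi,\qquad \chi_m(x)=\chi(2^{-m}x)-\chi(2^{1-m}x),\quad m\ge1 .
\]
We measure the data in the norm
\[
\|u_0\|_Z=\sup_{m\ge0}\,(1+m)^6\|\widehat{\chi_mu_0}\|_Y,\qquad
\|f\|_Y^2=\int_\R\sup_{|\eta-\xi|\le1}|f(\eta)|^2\,d\xi .
\]
This describes a logarithmic modulus of continuity for $\hat u_0$, in the sense that
\[
\|u_0\|_Z\lesssim\|\hat u_0\|_Y+\sup_{0<\delta<1/2}|\log\delta|^6\,\|\hat u_0(\cdot+\delta)-\hat u_0\|_Y .
\]

\begin{theorem}\label{t:main}
Assume (H1) and (H2), and let $\|u_0\|_Z\le\eps\ll1$. Then the solution $u$ to \eqref{nls} is global, and has the following properties in $[0,\infty)\times\R$:
\begin{enumerate}[label=(\roman*)]
\item Uniform $L^2$ bound:
\begin{equation}\label{main-L2}
\|u\|_{L^\infty_tL^2_x}\lesssim\eps .
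\end{equation}
\item Strichartz bound:
\begin{equation}\label{main-Str}
\|u\|_{L^6_{t,x}}\lesssim\eps .
\end{equation}
\item Bilinear $L^2$ bound:
\begin{equation}\label{main-bi}
\big\||D_x|^{\frac12}(u\,\bar u(\cdot+x_0))\big\|_{L^2_{t,x}}\lesssim\eps^2,\qquad x_0\in\R .
\end{equation}
\item Modified scattering: there is a continuous function $W$ with $\|W\|_Y\lesssim\eps$ so that for $t\ge2$ we have
\begin{equation}\label{main-asy}
u(t,x)=\frac{e^{ix^2/4t}}{\sqrt{2it}}\,\Big(We^{-\frac i2\kappa|W|^2\log t}\Big)\Big(\frac x{2t}\Big)+O_{L^2}\Big(\frac{\eps}{\log^3t}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The bounds (i)--(iii) imply those proved in \cite{IT1} for defocusing flows. By Bernstein's inequality $Z$ contains the usual spaces $\la x\ra^{-s}L^2$, $s>\frac12$. The point of the theorem is that $Z$ is much larger than these, and in effect contains most functions which decay only slightly better than $L^2$.

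To make this precise, let $\{\omega_j\}_{j\in\Z}$ be independent signs, equal to $\pm1$ with probability $\frac12$, and set
\[
u_0^\omega(x)=\omega_ju_0(x)\qquad\text{for } x\in[j,j+1).
\]
Since $|u_0^\omega|=|u_0|$, this does not improve the decay of the data.

\begin{theorem}\label{t:random}
Assume (H1) and (H2), and let
\[
\|\log^7(2+|x|)\,u_0\|_{L^2}\le\eps\ll1 .
\]
Then the solution to \eqref{nls} with data $u_0^\omega$ is global with probability at least $1-2e^{-c_0\eps^{-2}}$, where $c_0>0$ depends only on the bounds in (H1). More precisely, for $2\le p\le c_0\eps^{-2}$ the conclusions of Theorem~\ref{t:main} hold with $\eps$ replaced by $p^{\frac12}\eps$, with probability at least $1-2e^{-p}$.
\end{theorem}

For instance, this allows for data with $|u_0|\approx\eps\la x\ra^{-\frac12}\log^{-8}(2+|x|)$, whereas the weighted theory needs roughly $|u_0|\lesssim\la x\ra^{-1}$. If the weight is dropped altogether then we are exactly in the setting of \cite{IT2}. There the $\eps^{-8}$ time-scale is typically replaced by an exponential one:

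\begin{theorem}\label{t:exp}
Assume only (H1), and let $\|u_0\|_{L^2}\le\eps\ll1$. Then, with probability at least $1-\exp(-\eps^{-\frac12})$, the solution to \eqref{nls} with data $u_0^\omega$ exists in the time interval $[0,\exp(\eps^{-\frac12})]$, and satisfies \eqref{main-L2}, \eqref{main-Str} and \eqref{main-bi} there.
\end{theorem}

One might hope that the weight in Theorem~\ref{t:random} is an artifact of the proof. This is not the case, even for the integrable model:

\begin{theorem}\label{t:sharp}
There is a constant $C_0$ so that for each large $n$ there exists $u_0\in C_c^\infty([0,e^{C_0n}])$, with $\|u_0\|_{L^2}\approx n^{-\frac12}$, with the following property. For every choice of the signs $\omega$, the solution to \eqref{nls3} with data $u_0^\omega$ satisfies
\[
\|u(t)\|_{L^6_x}\ge e^{-C_0n},\qquad t\in\R .
\]
\end{theorem}

For this data we have $\|\log^\beta(2+|x|)u_0\|_{L^2}\lesssim n^{\beta-\frac12}$. Hence the global Strichartz bound in Theorem~\ref{t:random} fails if the exponent $7$ is replaced by any $\beta<\frac12$. Likewise, the Strichartz bound in Theorem~\ref{t:exp} fails on a time-scale $\exp(O(\eps^{-2}))$. We have not determined the optimal exponents. We also note that our results concern typical data, so they do not settle the question raised in \cite{IT2} about the lifespan for the worst $L^2$ data.

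\medskip

To our knowledge, these are the first global results for the class \eqref{nls} which allow for a focusing nonlinearity and for data at a logarithmic distance from $L^2$. The closest results for slowly decaying data are for defocusing equations. For the integrable defocusing NLS, Chen~\cite{Chen} has recently obtained a generalized form of modified scattering for all $L^2$ data, and has shown that the standard ansatz with a fixed profile can fail for smooth data in $L^1$. For defocusing short range powers, almost sure scattering was proved by Burq--Thomann~\cite{BT} and Shen--Wu~\cite{SW}. The use of random data in this subject goes back to \cite{Bourgain,BTz}, and randomization in the physical space is due to Murphy~\cite{Murphy}.

The proof does not use interaction Morawetz estimates. It is based instead on the following ideas:

\medskip

\emph{1. Trilinear bounds with a logarithmic loss.} The $L^\infty$ norm of $\hat u$ is scale invariant, and on a time interval of length $T$ the nonlinearity is bounded in this norm with only a $\log^2T$ loss. This is a limiting form of Gr\"unrock's estimates \cite{G} in Fourier--Lebesgue spaces.

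\medskip

\emph{2. Near and far waves.} At time $t$, the waves which originate in the region $|x|\ll t^{\frac12}$ follow the usual asymptotic ode, as in \cite{HN,KP}. The remaining waves are small by a power of $\log t$. This absorbs the above loss in all interactions involving two of them.

\medskip

\emph{3. Lossless bounds for the far waves.} The far waves then solve a linearized equation, akin to the one studied by Banica--Vega~\cite{BV} around self-similar solutions. The usual $t^{O(\eps^2)}$ growth would destroy a logarithmic modulus of continuity. We show instead that, up to errors which are summable over dyadic times, a wave originating at distance $L$ is left unchanged for $t<L$, and is only rotated in phase for $L<t<L^2$.

\medskip

\emph{4. A decomposition of the potential according to its history.} The regularity needed in the previous step is that of the squared modulus of the near wave, which is not affected by the phase rotation. We obtain it by writing this modulus as a telescoping sum over the earlier dyadic times.

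\subsection{An outline of the paper}
Section~\ref{s:spaces} introduces our function spaces, and Section~\ref{s:tri} contains the trilinear estimates. The heart of the paper is Section~\ref{s:boot}, where the solution is constructed by induction on dyadic time intervals. The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:global}. Random data is considered in Section~\ref{s:random}, and Theorem~\ref{t:sharp} is proved in the last section.

\section{Profiles and function spaces}\label{s:spaces}

All implicit constants depend only on the bounds in (H1). We denote by $C_0$ various constants of the same kind.

\subsection{The profile equation}
The \emph{profile} of $u$ is the function $g(t,\xi)=e^{it\xi^2}\hat u(t,\xi)$. For a symbol $d$ we set
\[
\cC[d](g_1,g_2,g_3)=\frac1{2\pi}\iint e^{2itab}\,d(\xi+a,\xi+a+b,\xi+b)\,g_1(\xi+a)\bar g_2(\xi+a+b)g_3(\xi+b)\,da\,db,
\]
and we write $\cC=\cC[c]$. Given a time interval $I=[t_0,t_0+T]$, let $\cI F(t)=\int_{t_0}^tF(s)\,ds$. Then in $I$ the equation \eqref{nls} takes the form
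\begin{equation}\label{duhamel}
g=\Phi(g):=g(t_0)-i\,\cI\cC(g,g,g).
\end{equation}

We call the support of the inverse Fourier transform $\check g$ the \emph{$x$-support} of $g$. We say that $g$ has \emph{type $L$} if its $x$-support is contained in $[-L,L]$. For a function of several variables this is understood in each variable. Define
\[
S_Lg=\widehat{\chi(x/L)\check g},\qquad P_mg=\widehat{\chi_m\check g},\qquad g_{\le m}=S_{2^m}g .
\]
For $L\ge1$ let $c_L$ be obtained by applying $S_L$ to $c$ in each variable. It has type $2L$, is symmetric in $\xi_1,\xi_3$, satisfies (H1) uniformly, and
\begin{equation}\label{cL}
\|c-c_L\|_{L^\infty}\lesssim L^{-1}.
\end{equation}

The phase $2tab$ does not depend on $\xi$. Hence, if $d$ has type $L$ and $g_j$ has $x$-support $E_j$, then the $x$-support of $\cC[d](g_1,g_2,g_3)$ is contained in the closure of
\begin{equation}\label{support}
E_1-E_2+E_3+[-3L,3L].
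\end{equation}
Finally, if $H\in L^1(\R^2)$ has a compactly supported Fourier transform and $t>0$, then Plancherel's theorem gives the exact stationary phase expansion
\begin{equation}\label{stat}
\frac1{2\pi}\iint e^{2itab}H(a,b)\,da\,db=\frac1{2t}\sum_{k\ge0}\frac1{k!}\Big(\frac i{2t}\Big)^k(\partial_a\partial_b)^kH(0,0).
\end{equation}

\subsection{Function spaces}
For $2\le q\le\infty$ we define
\[
\|\phi\|_{Y_q}^2=\int_\R\|\phi\|^2_{L^q([\xi-1,\xi+1])}\,d\xi\approx\sum_{k\in\Z}\|\phi\|_{L^q([k,k+1])}^2 .
\]
The elements of $Y=Y_\infty$ are required to be continuous. We have $Y_q\subset L^2$ and $Y\subset L^\infty$. The function $\phi^*(\xi)=\sup_{|\eta-\xi|\le1}|\phi(\eta)|$ satisfies $\|\phi^*\|_Y\lesssim\|\phi\|_Y$.

For an interval $I$ of length $T$, let $X_q(I)$ be the Banach space of functions
\[
g(t)=\sum_je^{i\lambda_jt}\phi_j,\quad t\in I,\qquad\text{with}\qquad\|g\|_{X_q}=\inf\sum_j\|\phi_j\|_{Y_q},
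\]
where the infimum is over all such countable representations with $\lambda_j\in\R$. We call the terms in the sum \emph{atoms}. Clearly $X_q(I)\subset C(I;Y_q)$, and $X=X_\infty$ is an algebra. Let $A(I)$ be the scalar version of this space; it acts on $X_q(I)$ by multiplication. Extending a function and expanding it in a Fourier series we get
\[
\|\alpha\|_{A(I)}\lesssim\sum_{k=0}^2T^k\|\alpha^{(k)}\|_{L^\infty(I)} .
\]
Using this for $T|\lambda|\le1$, and integrating explicitly otherwise, we obtain
\[
\|\cI e^{i\lambda t}\|_{A(I)}\lesssim\nu_T(\lambda):=\frac T{1+T|\lambda|}.
\]
In particular $\|\cI F\|_X\lesssim T\|F\|_X$. More generally, for a real phase $\Psi$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big\|\cI\int e^{it\Psi(y)}h(\cdot,y)\,dy\Big\|_{X_q}\lesssim\int\nu_T(\Psi(y))\,\|h(\cdot,y)\|_{Y_q}\,dy .
\end{equation}

Translations in $\xi$ are strongly continuous isometries of $Y_q$ and $X_q$, so the standard Littlewood--Paley facts apply to $S_L$ and $P_m$. These operators are uniformly bounded, and $g=\sum P_mg$. In $Y$, $X$ and $L^\infty$ we have $\|\partial_\xi g\|\lesssim L\|g\|$ if $g$ has type $L$. If $g\in Y$ has $x$-support in $\{|x|\ge L\}$, then
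\begin{equation}\label{primitive}
g=\partial_\xi G,\qquad\|G\|_Y\lesssim L^{-1}\|g\|_Y .
\end{equation}
We will also use the H\"older norm
\begin{equation}\label{holder}
\|g\|_{\cH}:=\|g\|_X+\sup_{\delta\ne0}|\delta|^{-\frac13}\|g(\cdot+\delta)-g\|_X\approx\sup_m2^{\frac m3}\|P_mg\|_X .
\end{equation}

The functions $\phi_j$ in an atomic decomposition may be taken to be Schwartz. If $g$ has type $L$, then by applying $S_L$ we may take them of type $2L$, at the cost of a constant factor. Similarly, if $g$ has $x$-support in $\{|x|\ge L\}$, we may take them with $x$-support in $\{|x|\ge L/2\}$. Our multilinear expressions are first defined on Schwartz atoms, where the integrals converge absolutely, and are then extended by continuity.

When estimating such an expression on atoms, we denote by $\mu$ the total time frequency of the inputs. All our bounds are uniform in $\mu$. Thus an additional factor $\alpha(t)$ in the integrand only costs $\|\alpha\|_{A(I)}$.

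\section{Trilinear estimates}\label{s:tri}

Since $\nu_T$ is even and decreasing in $|\lambda|$, for all $\mu\in\R$ we have
\begin{equation}\label{line}
\int_{|a|\le R}\nu_T(\mu+2ab)\,da\le\frac{\log(1+2RT|b|)}{|b|}.
\end{equation}

\subsection{A bound with a logarithmic loss}

\begin{lemma}\label{l:crude}
Let $|I|=T\ge1$ and $4\le q\le\infty$. Suppose that $h$ is continuous and satisfies
\[
|h(\xi,a,b)|\le|\phi_1(\xi+a)\phi_2(\xi+a+b)\phi_3(\xi+b)| .
\]
Then, uniformly in $\mu$ and $q$,
\[
\Big\|\cI\iint e^{it(\mu+2ab)}h\,da\,db\Big\|_{X_q}\lesssim T^{\frac1q}\log^2(2T)\prod_{l=1}^3\|\phi_l\|_{Y_q}.
\]
In particular,
\begin{equation}\label{crude}
\|\cI\cC[d](g_1,g_2,g_3)\|_{X_q}\lesssim T^{\frac1q}\log^2(2T)\,\|d\|_{L^\infty}\prod_{l=1}^3\|g_l\|_{X_q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_{ij}=[i,i+1]\times[j,j+1]$, and set
\[
H(a,b)=\|h(\cdot,a,b)\|_{Y_q},\qquad w_{ij}=\iint_{Q_{ij}}\nu_T(\mu+2ab)\,da\,db .
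\]
By \eqref{mink}, H\"older's inequality and $\nu_T\le T$, the norm to be estimated is bounded by a multiple of
\begin{equation}\label{crude-sum}
T^{\frac1q}\sum_{i,j}w_{ij}^{1/q'}\,\|H\|_{L^q(Q_{ij})}.
\end{equation}
The map $(\xi,a,b)\to(\xi+a,\xi+a+b,\xi+b)$ has determinant one, and is a bijection of $\Z^3$. Let $G_l(k)=\|\phi_l\|_{L^q([k,k+3])}$. By Minkowski's inequality,
\[
\sum_{i,j}\|H\|^2_{L^q(Q_{ij})}\lesssim\sum_{i,j,k}G_1^2(k+i)G_2^2(k+i+j)G_3^2(k+j)\lesssim\prod_{l=1}^3\|\phi_l\|^2_{Y_q}.
\]
On the other hand, \eqref{line} yields
\[
\sum_{|i|\le|j|}w_{ij}\lesssim\la j\ra^{-1}\log^2(2T\la j\ra),
\]
together with the symmetric bound. Hence $\|w\|_{\ell^{3/2}}\lesssim\log^2(2T)$. Since $2/q'\ge\frac32$, we conclude by the Cauchy--Schwarz inequality in \eqref{crude-sum}.
\end{proof}

By \eqref{crude}, on a unit time interval and for small $Y_q$ data, the Picard iterates for \eqref{duhamel} converge to a solution which is unique in a small ball in $X_q$. Each iterate is a continuous polynomial function of the data, both in this setting and in the $L^2$ setting of \cite{IT1}, and the two versions agree for Schwartz data. Therefore a solution to \eqref{duhamel} which is small in $X_q$ on successive unit intervals is the profile of the $L^2$ solution to \eqref{nls}. This applies to all the solutions constructed below.

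\subsection{Near waves}
In the rest of this section $I=[T,2T]$ with $T\ge2$. Here $\|t^{-1}\|_{A(I)}\lesssim T^{-1}$ and $\|t\|_{A(I)}\lesssim T$.

\begin{lemma}\label{l:near}
Let $d$ and $g_1,g_2,g_3$ have type $L\lesssim T^{\frac12}$. Then
\[
\Big\|\cI\Big(\cC[d](g_1,g_2,g_3)-\frac1{2t}d(\xi,\xi,\xi)\,g_1\bar g_2g_3\Big)\Big\|_X\lesssim\frac{L^2}T\|d\|_{L^\infty}\prod_{l=1}^3\|g_l\|_X .
\]
In particular, $\|\cI\cC[d](g_1,g_2,g_3)\|_X\lesssim\|d\|_{L^\infty}\prod\|g_l\|_X$.
\end{lemma}

\begin{proof}
We apply \eqref{stat} to atoms. The term $k=0$ is the one which has been subtracted. By the Leibniz rule and Bernstein's inequality, the $X$ norm of the $k$-th term is at most a multiple of
\[
\frac1{k!\,T}\Big(\frac{C_0L^2}T\Big)^k\|d\|_{L^\infty}\prod_{l=1}^3\|\phi_l\|_Y .
\]
It remains to sum over $k\ge1$ and to integrate in time.
\end{proof}

\subsection{The linearized terms}
There are two ways in which two near waves can act on a third wave $v$. The first one leads to operators of the form
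\[
\cV[V]v(t,\xi)=\frac1{2\pi}\iint e^{2itab}\,V(\xi,b)\,v(t,\xi+a)\,da\,db .
\]

\begin{lemma}\label{l:pot}
Let $V$ be continuous and of type $\ell$ in the variable $b$, where $1\le\ell\le T$. Assume that $|V(\xi,b)|\le F(\xi+b)$ with $F\in Y\cap L^1$.
\begin{enumerate}[label=\alph*)]
\item For all $v\in X$ we have
\[
\|\cI\cV[V]v\|_X\lesssim\log^2(2\ell)\,\|F\|_Y\|v\|_X .
\]
\item If $v$ has $x$-support in $\{|x|\ge L\}$ with $L\ge T$, then this bound holds with an additional factor $(T/L)^{\frac16}$.
\item If $v$ has type $L$ with $L\ell\lesssim T$, then
\[
\Big\|\cI\Big(\cV[V]v-\frac1{2t}V(\xi,0)v\Big)\Big\|_X\lesssim\frac{L\ell}T\|F\|_Y\|v\|_X .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=e^{i\mu t}\phi$ be an atom.

a) The integral in $b$ vanishes unless $2t|a|\le\ell$. So we may insert the cutoff $\chi(Ta/\ell)$ without changing the expression. Set
\[
B_j=\sup\{\|F(\cdot+b)\phi(\cdot+a)\|_Y:\ b\in[j,j+1],\ |a|\le2\},
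\]
so that $\|B\|_{\ell^2}\lesssim\|F\|_Y\|\phi\|_Y$. By \eqref{mink}, and by \eqref{line} with $R=2\ell/T$, the contribution of $b\in[j,j+1]$ is bounded by a multiple of
\begin{equation}\label{strip}
\la j\ra^{-1}\log^2(2\ell\la j\ra)\,B_j .
\end{equation}
We sum over $j$ using the Cauchy--Schwarz inequality.

b) We keep the same cutoff, and set $R_0=(L/T)^{\frac12}$. Summing \eqref{strip} over the region $|b|\ge R_0$ gains a factor $R_0^{-\frac13}=(T/L)^{\frac16}$. In the region $|b|\le R_0$ we write $\phi=\partial_\xi G$ as in \eqref{primitive}, and integrate by parts in $a$. The derivative falls either on the exponential, giving $2tb=O(TR_0)$, or on the cutoff, giving $O(T)$. Repeating the argument in a), we gain a factor $TR_0/L=(T/L)^{\frac12}$.

c) We use \eqref{stat} as in Lemma~\ref{l:near}, together with the bound
\[
\|\partial_b^kV(\cdot,0)\,\partial_\xi^k\phi\|_Y\le(C_0L\ell)^k\|F\|_{L^\infty}\|\phi\|_Y .\qedhere
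\]
\end{proof}

In the second type of interaction, $v$ is the conjugated entry.

\begin{lemma}\label{l:conj}
Let $d$, $g_1$ and $g_3$ have type $O(T^{\frac12})$. Then
\[
\|\cI\cC[d](g_1,v,g_3)\|_X\lesssim\|d\|_{L^\infty}\|g_1\|_X\|g_3\|_X\|v\|_X .
\]
If $v$ has $x$-support in $\{|x|\ge L\}$ with $L\ge T^{\frac12}$, then this bound holds with an additional factor $(T^{\frac12}/L)^{\frac14}$.
\end{lemma}

\begin{proof}
We consider normalized atoms $\phi_1,\phi,\phi_3$, with $\|d\|_{L^\infty}=1$. In the variables $p=a+b$, $s=a-b$ we have $2ab=(p^2-s^2)/2$. The function
\[
Q(\xi,p,s)=d(\xi+a,\xi+p,\xi+b)\,\phi_1(\xi+a)\phi_3(\xi+b)
\]
is bounded, and has type $O(T^{\frac12})$ in $p$ and $s$. As in \eqref{stat},
\[
\int e^{-its^2/2}Q\,ds=\Big(\frac{2\pi}{it}\Big)^{\frac12}\sum_{k\ge0}\frac1{k!}\Big(\frac{-i}{2t}\Big)^k\partial_s^{2k}Q(\xi,p,0).
\]
Using Bernstein's inequality to sum over $k$, we see that it suffices to estimate
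\[
T^{-\frac12}\,\cI\int e^{it(\mu+p^2/2)}\,\tilde Q(\xi,p)\,\bar\phi(\xi+p)\,dp,\qquad\text{where}\quad|\tilde Q|+T^{-\frac12}|\partial_p\tilde Q|\le1 .
\]
Let $\rho\ge0$. By \eqref{mink}, the region $|p|\ge\rho T^{-\frac12}$ contributes at most a multiple of
\begin{equation}\label{fresnel}
\int_{|y|\ge\rho}\frac{dy}{1+|T\mu+y^2/2|}\lesssim\la\rho\ra^{-\frac12}.
\end{equation}
Here for $|y|\ge1$ we have changed the variable to $y^2/2$ and used H\"older's inequality with exponents $4$ and $\frac43$. The choice $\rho=0$ gives the first claim.

For the second claim we take $\rho=(L/T^{\frac12})^{\frac12}$, and split the integral using $\chi(T^{\frac12}p/\rho)$. The outer part is bounded by \eqref{fresnel}. In the inner part we use \eqref{primitive} and integrate by parts in $p$. Wherever the derivative falls, it costs $O(T^{\frac12}\rho)$. Then \eqref{fresnel} with $\rho=0$ gives a bound of $T^{\frac12}\rho/L=(T^{\frac12}/L)^{\frac12}$.
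\end{proof}

\subsection{Spatially localized outputs}
Given $m\ge6$, we split a profile $g$ as
\begin{equation}\label{hvz}
g=h+v+z,\qquad h=g_{\le m-6},\qquad v=g_{\le m+5}-g_{\le m-6},\qquad z=g-g_{\le m+5}.
\end{equation}
Here $h$ has type $2^{m-5}$, while $v$ and $z$ have $x$-supports in $\{2^{m-6}\le|x|\le2^{m+6}\}$, respectively $\{|x|\ge2^{m+5}\}$. Also $P_mv=P_mg$.

\begin{lemma}\label{l:para}
On any interval of length $T\ge1$ we have
\[
\big\|P_m\cI\big(\cC(g,g,g)-2\cC(v,h,h)-\cC(h,v,h)\big)\big\|_X\lesssim\log^2(2T)\,\|g\|_X\big(2^{-m}\|g\|_X^2+\|v\|_X^2+\|z\|_X^2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{cL} and \eqref{crude} we may replace $c$ by $c_{2^{m-6}}$. We then expand using \eqref{hvz}. By \eqref{support}, $P_m$ annihilates the term with three $h$ factors, and also the terms with two $h$ factors and one $z$. By the symmetry of the symbol, the terms with two $h$ factors and one $v$ are those which have been subtracted. The remaining terms are estimated by \eqref{crude}.
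\end{proof}

\section{The global bootstrap argument}\label{s:boot}

For an integer $n$ we set
\[
I_n=[2^n,2^{n+1}],\qquad N_n=2^{\frac n2}n^{-3}.
\]
We fix a large universal integer $n_0$. In particular $N_n$ is increasing and $N_n\ge2^{n/4}$ for $n\ge n_0$. The near part of the profile $g$ at time $2^n$, and its evolution along the asymptotic ode, are
\[
\gamma_n=S_{N_n}g(2^n),\qquad\Gamma_n(t)=\gamma_n\exp\Big(-\frac i2\kappa|\gamma_n|^2\log\frac t{2^n}\Big).
\]
By (H2) we have $|\Gamma_n|=|\gamma_n|$, and therefore $i\partial_t\Gamma_n=\frac1{2t}\kappa|\Gamma_n|^2\Gamma_n$. Expanding the exponential,
\begin{equation}\label{Gamma}
\Gamma_n=\sum_{k\ge0}\frac1{k!}\Big(\log\frac t{2^n}\Big)^k\Big(-\frac i2\kappa|\gamma_n|^2\Big)^k\gamma_n .
\end{equation}
The aim of this section is to prove the following.

\begin{proposition}\label{p:boot}
Under the assumptions of Theorem~\ref{t:main}, the profile $g$ exists for all $t\ge0$. It has size $O(\eps)$ in $X([0,2^{n_0}])$ and in each $X(I_n)$, $n\ge n_0$, and it satisfies
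\begin{equation}\label{boot-out}
\|g-\Gamma_n\|_{X(I_n)}+\|g-S_{N_n}g\|_{X(I_n)}+\|\gamma_{n+1}-\Gamma_n(2^{n+1})\|_Y\lesssim\eps n^{-5}.
\end{equation}
\end{proposition}

We track the spatial distribution of the profile using the time dependent envelope
\[
\beta_n(m)=\begin{cases}H_n2^{-m/3},&m\le n/2,\\ m^{-6},&m>n/2,\end{cases}\qquad\text{where}\quad H_n=n^{-6}2^{n/6}.
\]
Thus the far waves are required to retain their initial size, while the near waves are only measured in a H\"older norm which is allowed to grow.

We fix a universal constant $K$ so that
\begin{equation}\label{K}
2(1+m)^{-6}\le K\beta_n(m),\qquad m\ge0,\ n\ge n_0 .
\end{equation}
Since $(2^{n/2}/N_n)^{1/3}=n$, summing over $m$ shows that there is a universal constant $K_1$ so that, in either $X$ or $Y$,
\begin{equation}\label{tail}
\|P_mf\|\le3K\eps\beta_n(m)\ \text{ for all } m\quad\Longrightarrow\quad\|f-S_Lf\|\le K_1\eps n^{-5}\ \text{ for all } L\ge N_n .
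\end{equation}

We prove by induction on $n\ge n_0$ that the solution exists up to time $2^n$, with the following bounds:
\begin{enumerate}[label=(\roman*)]
\item Envelope bound:
\begin{equation}\label{boot1}
\|P_mg(2^k)\|_Y\le2K\eps\beta_k(m),\qquad m\ge0,\quad n_0\le k\le n .
\end{equation}
\item Approximate ode:
\begin{equation}\label{boot2}
\|\gamma_{k+1}-\Gamma_k(2^{k+1})\|_Y\le3K_1\eps k^{-5},\qquad n_0\le k<n .
\end{equation}
\end{enumerate}

\step{1}{The initial interval.}
In $X([0,2^{n_0}])$ we consider the closed set where
\begin{equation}\label{initial}
\|P_mg\|_X\le2\eps(1+m)^{-6},\qquad m\ge0 .
\end{equation}
For such $g$ we have $\|g\|_X\lesssim\eps$, and in \eqref{hvz} we have $\|v\|_X\lesssim\eps m^{-6}$ and $\|z\|_X\lesssim\eps m^{-5}$. Lemma~\ref{l:para} and \eqref{crude} give $\|P_m\cI\cC(g,g,g)\|_X\lesssim\eps^3(1+m)^{-6}$. So $\Phi$ maps this set into itself, and by \eqref{crude} it is a contraction in the $X$ norm. This yields a solution satisfying \eqref{initial}. By \eqref{K}, the bound \eqref{boot1} holds for $n=n_0$.

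\step{2}{The set-up for the induction step.}
We now assume \eqref{boot1} and \eqref{boot2}, and we work in $I_n$. We abbreviate $T=2^n$, $N=N_n$ and $\Gamma=\Gamma_n$. The loss in \eqref{crude} is now a factor of $n^2$. By \eqref{initial} and \eqref{boot2} we have
\begin{equation}\label{history}
\|\gamma_k\|_Y\lesssim\eps\quad(n_0\le k\le n),\qquad\big\||\gamma_k|^2-|\gamma_{k-1}|^2\big\|_Y\lesssim\eps^2k^{-5}\quad(n_0<k\le n).
\end{equation}
With the data $g(T)$ fixed, we seek a fixed point for $\Phi$ in the closed set
\[
\cB=\big\{g\in X(I_n):\ \|g-\Gamma\|_X\le2K_1\eps n^{-5},\ \ \|P_mg\|_X\le3K\eps\beta_n(m)\text{ for all } m\big\}.
\]

We first check that $\cB$ is not empty. We have $\|\gamma_n\|_\cH\lesssim\eps H_n$ by \eqref{boot1}, and $\gamma_n$ has type $2N$. Applying the Leibniz rule in \eqref{Gamma} we get
\[
\|\Gamma-\gamma_n\|_X\lesssim\eps^3,\qquad\|\Gamma-\gamma_n\|_\cH\lesssim\eps^3H_n,\qquad\|\partial_\xi^2(\Gamma-\gamma_n)\|_X\lesssim\eps^3N^2 .
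\]
Using the second bound for $m\le n/2$ and the third for $m>n/2$, we obtain $\|P_m(\Gamma-\gamma_n)\|_X\lesssim\eps^3\beta_n(m)$. Together with \eqref{boot1} and \eqref{tail}, this shows that $g(T)+\Gamma-\gamma_n\in\cB$.

In the next three steps $g$ is an arbitrary element of $\cB$, and $\gamma=S_Ng$. By \eqref{tail}, and since $|\Gamma|=|\gamma_n|$, we have
\begin{equation}\label{gamma}
\|g\|_X\lesssim\eps,\qquad\|g-\gamma\|_X+\|\gamma-\Gamma\|_X\lesssim\eps n^{-5},\qquad\big\||\gamma|^2-|\gamma_n|^2\big\|_X\lesssim\eps^2n^{-5}.
\end{equation}

\step{3}{The linearized operator.}
Let $\cL v=2\cC(v,\gamma,\gamma)+\cC(\gamma,v,\gamma)$. We claim that, with no logarithmic loss,
\begin{equation}\label{lin1}
\|\cI\cL v\|_X\lesssim\eps^2\|v\|_X .
\end{equation}
Further, let $m>n/2+20$, and let $v$ have $x$-support in $\{2^{m-6}\le|x|\le2^{m+6}\}$. Then we claim that
\begin{equation}\label{lin2}
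\|\cI(\cL v-t^{-1}\vartheta v)\|_X\lesssim\eps^2e_{n,m}\|v\|_X,
\end{equation}
where
\[
\vartheta=\begin{cases}\kappa|\gamma_n|^2,&m\le n,\\0,&m>n,\end{cases}\qquad\quad e_{n,m}=n^{-2}+\la n-m\ra^{-2}+2^{\frac14(\frac n2-m)} .
\]
Errors of size $\eps^2n^{-2}\|v\|_X$ are acceptable in both claims. Thus, by \eqref{cL} and \eqref{crude}, we may replace $c$ by $c_N$. The term $\cC[c_N](\gamma,v,\gamma)$ is then estimated directly by Lemma~\ref{l:conj}.

In $\cC[c_N](v,\gamma,\gamma)$ we would like to replace the coefficient
\[
c_N(\xi+a,\xi+a+b,\xi+b)\,\bar\gamma(\xi+a+b)\,\gamma(\xi+b)
\]
by its value at $a=0$. Let $\phi_2,\phi_3$ be atoms of type $4N$ for the two $\gamma$ factors. The difference of the two coefficients has type $O(N)$ in $b$, so its integral in $b$ vanishes unless $|a|\lesssim N/T$. We insert a corresponding cutoff in $a$. On its support, the mean value theorem bounds the difference by a multiple of
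\[
\frac NT\,\big(|\phi_2|+|\partial_\xi\phi_2|\big)^*(\xi+a+b)\,|\phi_3(\xi+b)| .
\]
By Lemma~\ref{l:crude} and Bernstein's inequality, the total error is $O(n^2N^2T^{-1}\eps^2\|v\|_X)$. This is acceptable since $N^2/T=n^{-6}$.

Next we replace $|\gamma(t,\xi+b)|^2$ by $|\gamma_n(\xi+b)|^2$. The difference has type $4N$, and we apply Lemma~\ref{l:pot}a) to its atoms. By \eqref{gamma}, the error is $O(n^2\eps^2n^{-5}\|v\|_X)$.

We are left with $2\cV[V^n]v$, where
\[
V^k(\xi,b)=c_{N_k}(\xi,\xi+b,\xi+b)\,|\gamma_k(\xi+b)|^2 .
\]
We write
\[
V^n=\sum_{k=n_0}^nV_k,\qquad V_{n_0}=V^{n_0},\qquad V_k=V^k-V^{k-1}.
\]
Each $V_k$ has type $2^{k/2}$ in $b$. By \eqref{cL} and \eqref{history}, it is bounded by $F_k(\xi+b)$ for some $F_k\in Y\cap L^1$ with $\|F_k\|_Y\lesssim\eps^2k^{-5}$. Lemma~\ref{l:pot}a) then gives
\begin{equation}\label{Vk}
\|\cI\cV[V_k]v\|_X\lesssim\eps^2k^{-3}\|v\|_X .
\end{equation}
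Summing over $k$ proves \eqref{lin1}. For \eqref{lin2} we distinguish two cases:

\begin{enumerate}[label=\alph*)]
\item If $m>n$, then \eqref{Vk} holds with an additional factor $2^{(n-m)/6}$. This follows from Lemma~\ref{l:pot}b) if $m\ge n+6$, and is trivial otherwise.

\item If $m\le n$, we estimate $\cI\big(\cV[V_k]v-\frac1{2t}V_k(\xi,0)v\big)$. For $k\le n-m$, Lemma~\ref{l:pot}c) gives a bound of $2^{(m-n)/2}\eps^2k^{-5}\|v\|_X$. For $k>n-m$ we estimate the two terms separately using \eqref{Vk}, and the sum over such $k$ is $O(\eps^2\la n-m\ra^{-2}\|v\|_X)$. Finally, $V^n(\xi,0)=\kappa|\gamma_n|^2+O(\eps^2N^{-1})$.
\end{enumerate}
This proves \eqref{lin2}.

\step{4}{The far region $m>n/2+20$.}
Here we claim that
\begin{equation}\label{far}
P_m\cI\cC(g,g,g)=\cI(t^{-1}\vartheta P_mg)+R_m,\qquad\|R_m\|_X\lesssim\eps^3e_{n,m}\,m^{-6}.
\end{equation}
In the decomposition \eqref{hvz} we have $\|v\|_X\lesssim\eps m^{-6}$ and $\|z\|_X\lesssim\eps m^{-5}$. So the error in Lemma~\ref{l:para} is bounded by a multiple of
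\[
\eps^3n^2(2^{-m}+m^{-10})\lesssim\eps^3n^{-2}m^{-6}.
\]
By \eqref{tail} we have $\|h-\gamma\|_X\lesssim\eps n^{-5}$. Hence, by \eqref{crude}, we may replace $h$ by $\gamma$ with an error $O(\eps^3n^{-3}m^{-6})$. This leaves $P_m\cI\cL v$, to which we apply \eqref{lin2}. Finally we write $P_m(\vartheta v)=\vartheta P_mg+[P_m,\vartheta]v$, where
\[
\|[P_m,\vartheta]v\|_X\lesssim2^{-m}\|\partial_\xi\vartheta\|_{L^\infty}\|v\|_X\lesssim2^{-m}N\eps^2\|v\|_X\lesssim\eps^3n^{-3}m^{-6}.
\]
This proves \eqref{far}.

\step{5}{The near region $m\le n/2+20$.}
Here we claim that
\begin{equation}\label{near}
\|P_m\cI\cC(g,g,g)\|_X\lesssim\eps^3\beta_n(m).
\end{equation}
In this range $\beta_n(m)\approx H_n2^{-m/3}\gtrsim n^{-6}$, so we may replace $c$ by $c_N$. We use the decomposition \eqref{hvz} with $m$ replaced by $\lceil n/2\rceil+30$. By \eqref{support}, $P_m$ annihilates the terms with one $z$ and two $h$ factors. The other terms containing $z$ are $O(\eps^3n^2n^{-10})$ by \eqref{crude}.

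It remains to consider $\cC[c_N](f,f,f)$ with $f=h+v$. This function has type $O(T^{\frac12})$, and satisfies $\|f\|_X\lesssim\eps$ and $\|f\|_\cH\lesssim\eps H_n$. Translating the output by $\delta$ amounts to translating the three inputs and the symbol by $\delta$. Thus Lemma~\ref{l:near}, applied to finite differences, yields
\[
\|\cI\cC[c_N](f,f,f)\|_\cH\lesssim\|f\|_X^2\|f\|_\cH\lesssim\eps^3H_n .
\]
By \eqref{holder}, this proves \eqref{near}.

\step{6}{The fixed point.}
Let $g\in\cB$. By \eqref{boot1}, \eqref{far} and \eqref{near}, $\Phi(g)$ satisfies the envelope bound in the definition of $\cB$. For the other bound we write
\[
\begin{aligned}
\Phi(g)-\Gamma={}&(g(T)-\gamma_n)-i\,\cI\big(\cC(g,g,g)-\cC(\gamma,\gamma,\gamma)\big)\\
&-i\,\cI\Big(\cC(\gamma,\gamma,\gamma)-\frac\kappa{2t}|\gamma|^2\gamma\Big)-i\,\cI\Big(\frac\kappa{2t}\big(|\gamma|^2\gamma-|\Gamma|^2\Gamma\big)\Big).
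\end{aligned}
\]
The first term has norm at most $K_1\eps n^{-5}$ by \eqref{tail}. Each of the other three is $O(\eps^3n^{-5})$:
\begin{itemize}
\item In the second term, the part which is linear in $g-\gamma$ is estimated by \eqref{lin1}, and the rest by \eqref{crude}.
\item In the third term we replace $c$ by $c_N$ and use Lemma~\ref{l:near}.
\item In the last term we use \eqref{gamma} and the algebra property of $X$.
\end{itemize}
Hence $\Phi$ maps $\cB$ into itself.

If $\tilde g$ is a second element of $\cB$, then both $g$ and $\tilde g$ are within $O(\eps n^{-5})$ of $\gamma$. So \eqref{lin1} and \eqref{crude} give
\[
\|\Phi(g)-\Phi(\tilde g)\|_X\lesssim\|\cI\cL(g-\tilde g)\|_X+\eps^2n^{-3}\|g-\tilde g\|_X\lesssim\eps^2\|g-\tilde g\|_X .
\]
Thus $\Phi$ has a fixed point $g\in\cB$, which extends the solution to $I_n$.

\step{7}{Closing the induction.}
The bound \eqref{boot2} for $k=n$ follows from $g\in\cB$ and \eqref{tail}. We turn to \eqref{boot1}. For $m>n/2+20$, by \eqref{far} the function $y=P_mg+iR_m$ solves
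\[
i\partial_ty=t^{-1}\vartheta\,(y-iR_m),\qquad y(T)=P_mg(T).
\]
Since $\vartheta$ is real, we obtain
\begin{equation}\label{increment}
\|P_mg(2^{n+1})\|_Y\le\|P_mg(2^n)\|_Y+O\big(\eps^3e_{n,m}\beta_n(m)\big).
\end{equation}
By \eqref{near} this also holds for $m\le n/2+20$, provided that we set $e_{n,m}=1$ in that range.

The same inequality holds at all the previous steps, so we may sum it. For $k<2m-40$ we have $\beta_k(m)=m^{-6}$, and the sum of $e_{k,m}$ over these $k$ is $O(1)$. There are at most $40$ further values of $k$ below $2m$. For $k\ge2m$ we use $\sum_{k\le n}H_k\lesssim H_{n+1}$. In view of \eqref{K}, this gives
\[
\sum_{k=n_0}^ne_{k,m}\beta_k(m)\lesssim\beta_{n+1}(m).
\]
Combining this with \eqref{initial} and \eqref{increment}, we arrive at
\[
\|P_mg(2^{n+1})\|_Y\le\big(K+O(\eps^2)\big)\,\eps\,\beta_{n+1}(m).
\]
This proves \eqref{boot1} and completes the induction. The bounds in Proposition~\ref{p:boot} now follow from \eqref{boot2} and \eqref{gamma}.

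\section{Dispersive bounds and modified scattering}\label{s:global}

Here we use Proposition~\ref{p:boot} to prove Theorem~\ref{t:main}. The $L^2$ bound \eqref{main-L2} is immediate. We write $u_f$ for the function with profile $f$, and in $I_n$ we keep the notations $T=2^n$, $N=N_n$ and $\gamma=S_Ng$.

\subsection{Modified scattering}
Define the real phases and the corrected profiles
\[
\Theta_n=\frac{\log2}2\,\kappa\sum_{k=n_0}^{n-1}|\gamma_k|^2,\qquad W_n=e^{i\Theta_n}\gamma_n .
\]
By \eqref{boot-out} we have $\|W_{n+1}-W_n\|_Y\lesssim\eps n^{-5}$. So $W_n$ has a limit $W_\infty$ in $Y$, and
\begin{equation}\label{Wn}
\big\||\gamma_n|-|W_\infty|\big\|_Y\le\|W_n-W_\infty\|_Y\lesssim\eps n^{-4}.
\end{equation}
Summing once more, we find a bounded continuous real function $\Theta_\infty$ so that
\[
\Theta_n=\tfrac12\kappa|W_\infty|^2\log2^n+\Theta_\infty+O_{L^\infty}(\eps^2n^{-3}).
\]
Let $W=e^{-i\Theta_\infty}W_\infty$. Then \eqref{boot-out} gives
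\begin{equation}\label{profile-asy}
\big\|g(t)-We^{-\frac i2\kappa|W|^2\log t}\big\|_Y\lesssim\eps n^{-3},\qquad t\in I_n .
\end{equation}
To return to the physical space we use the formula
\begin{equation}\label{fraun}
u_\gamma(t,x)=\frac{e^{ix^2/4t}}{\sqrt{2it}}\ \widehat{e^{iy^2/4t}\check\gamma(t,y)}\Big(\frac x{2t}\Big).
\end{equation}
On the support of $\check\gamma$ we have $y^2/t\lesssim n^{-6}$. So the factor $e^{iy^2/4t}$ may be dropped, with an $L^2$ error $O(\eps n^{-6})$. Now \eqref{main-asy} follows from \eqref{boot-out} and \eqref{profile-asy}. For $2\le t\le2^{n_0}$ there is nothing to prove.

\subsection{The Strichartz bound}
An atom is the profile of a free wave, multiplied by a unimodular function of time. Therefore the linear Strichartz estimate gives
\begin{equation}\label{X-Str}
\|u_f\|_{L^6(I\times\R)}\lesssim\|f\|_{X_q(I)} .
\end{equation}
This takes care of the initial interval, and also of $g-\gamma$ in $I_n$, whose contribution is $O(\eps n^{-5})$.

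Since $N^2\le T$, the multiplier $e^{iy^2/4t}\chi(y/2N)$ has a uniformly integrable kernel. Then \eqref{fraun} shows that $|u_\gamma|\lesssim\eps t^{-\frac12}$, and hence $\|u_\gamma(t)\|_{L^6}^6\lesssim\eps^6t^{-2}$. Summing over $n$ we obtain \eqref{main-Str}.

\subsection{The bilinear bound}
The spatial Fourier transform of $u_{f_1}\bar u_{f_2}(\cdot+x_0)$ is
\begin{equation}\label{bi-F}
\frac{e^{-it\eta^2}}{\sqrt{2\pi}}\int e^{-i(2t\eta+x_0)\xi}f_1(\xi+\eta)\bar f_2(\xi)\,d\xi .
\end{equation}
For $J\subset\R$, let $B_J(f_1,f_2)$ be the norm of this function in $L^2(I\times J;\,|\eta|\,dt\,d\eta)$. If $f_1,f_2$ do not depend on time, then by Plancherel's theorem in $t$ we have
\begin{equation}\label{bi-lin}
B_J(f_1,f_2)^2\lesssim\int_J\int_\R|f_1(\xi+\eta)f_2(\xi)|^2\,d\xi\,d\eta .
\end{equation}
Applying this to atoms, we get
\begin{equation}\label{X-bi}
B_\R(f_1,f_2)\lesssim\|f_1\|_{X_q(I)}\|f_2\|_{X_q(I)} .
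\end{equation}
This suffices in the initial interval.

Now let $I=I_n$. For $f_1=f_2=\gamma$ the expression \eqref{bi-F} vanishes unless $|2t\eta+x_0|\le4N$. This places $\eta$ in the set
\[
J_n=\Big\{|\eta|\le\frac{6N}T\Big\}\cup\Big\{\frac{|x_0|}{8T}\le|\eta|\le\frac{|x_0|}T\Big\}.
\]
Hence, by \eqref{boot-out} and \eqref{X-bi},
\[
B_\R(g,g)\le B_{J_n}(\gamma,\gamma)+O(\eps^2n^{-5})\le B_{J_n}(\Gamma_n,\Gamma_n)+O(\eps^2n^{-5}).
\]
We expand $\Gamma_n$ as in \eqref{Gamma}, apply \eqref{bi-lin} to each term, and then use \eqref{Wn}. This yields
\[
B_\R(g,g)^2\lesssim\int_{J_n}E(\eta)\,d\eta+\eps^4n^{-8},\qquad E(\eta)=\int|W(\xi+\eta)W(\xi)|^2\,d\xi .
\]
Here $\|E\|_{L^1\cap L^\infty}\lesssim\eps^4$. As $n$ varies, the first parts of the sets $J_n$ have summable measures, and the second parts have bounded overlap. Summing over $n$ gives \eqref{main-bi}, and concludes the proof of Theorem~\ref{t:main}.

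\section{Random data}\label{s:random}

The only probabilistic input is the following variant of a classical bound for random Fourier series; see Salem--Zygmund~\cite{SZ} and \cite{Kahane}.

\begin{lemma}\label{l:random}
Let $f\in L^2$ and $2\le q<\infty$. Then, with probability at least $1-e^{-q}$,
\[
\|\widehat{f^\omega}\|_{Y_q}\lesssim q^{\frac12}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $f_j=1_{[j,j+1)}f$ and $A_{jk}=\sup_{[k,k+1]}|\hat f_j|$. The function $e^{ij\xi}\hat f_j$ has type $1$, so Sobolev's inequality gives $\sum_kA_{jk}^2\lesssim\|f_j\|_{L^2}^2$. By Khintchine's inequality,
\[
\|\widehat{f^\omega}(\xi)\|^2_{L^q_\omega}\lesssim q\sum_jA_{jk}^2,\qquad\xi\in[k,k+1].
\]
Then by Minkowski's inequality and Fubini's theorem,
\[
\big\|\,\|\widehat{f^\omega}\|_{Y_q}\big\|^2_{L^q_\omega}\lesssim\sum_k\|\widehat{f^\omega}\|^2_{L^q_\omega L^q_\xi([k,k+1])}\lesssim q\|f\|_{L^2}^2 .
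\]
We conclude by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
We apply the lemma to $f=\chi_mu_0$ with $q=(1+m)p$. Here $f^\omega=\chi_mu_0^\omega$ and $\|f\|_{L^2}\lesssim\eps(1+m)^{-7}$. Since $\widehat{f^\omega}$ has type $2^{m+1}$, Bernstein's inequality gives
\[
\|\widehat{f^\omega}\|_Y\lesssim2^{\frac mq}\|\widehat{f^\omega}\|_{Y_q}\lesssim p^{\frac12}\eps(1+m)^{-6}
\]
outside a set of probability $e^{-(1+m)p}$. The sum of these probabilities over $m\ge0$ is at most $2e^{-p}$. Outside the union of the exceptional sets we have $\|u_0^\omega\|_Z\lesssim p^{\frac12}\eps$. If $p\le c_0\eps^{-2}$ with $c_0$ small enough, then Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Let $q=\eps^{-\frac12}$ and $T=e^q$, so that the constant in \eqref{crude} is $O(q^2)=O(\eps^{-1})$. By Lemma~\ref{l:random}, with probability at least $1-e^{-q}$ we have $\|\widehat{u_0^\omega}\|_{Y_q}\lesssim\eps^{\frac34}$. In a ball of radius $O(\eps^{\frac34})$ in $X_q([0,T])$, the map $\Phi$ then has Lipschitz constant $O(\eps^{\frac12})$. So it has a fixed point $g$, which satisfies
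\[
\|g-\widehat{u_0^\omega}\|_{X_q}\lesssim\eps^{-1}\eps^{\frac94}=\eps^{\frac54}.
\]
Since $\|u_0^\omega\|_{L^2}\le\eps$, the profile $g$ is a sum of atoms whose $L^2$ norms add up to $O(\eps)$. The proofs of \eqref{X-Str} and \eqref{X-bi} use only the $L^2$ norms of the atoms, so \eqref{main-L2}, \eqref{main-Str} and \eqref{main-bi} follow.
\end{proof}

\section{Optimality remarks}\label{s:sharp}

Here we prove Theorem~\ref{t:sharp}. The idea is that if the data consists of bumps placed at lacunary positions, then for any choice of signs there is a frequency at which their phases line up. This is the mechanism behind Sidon's theorem on lacunary series, which we use here for the Zakharov--Shabat system
\begin{equation}\label{ZS}
\psi_1'=-iz\psi_1+u\psi_2,\qquad\psi_2'=iz\psi_2-\bar u\psi_1 .
\end{equation}
We call $z$ with $\Im z>0$ an eigenvalue if \eqref{ZS} has a nonzero solution in $H^1$. We will use the classical fact \cite{ZS,FT} that Schwartz data for \eqref{nls3} yields a global Schwartz solution, whose eigenvalues do not depend on time.

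An eigenfunction satisfies
\[
\psi_1(x)=-\int_x^\infty e^{-iz(x-y)}u\psi_2\,dy,\qquad\psi_2(x)=-\int_{-\infty}^xe^{iz(x-y)}\bar u\psi_1\,dy .
\]
By H\"older's inequality we get $\|\psi\|_{L^\infty}\lesssim(\Im z)^{-\frac56}\|u\|_{L^6}\|\psi\|_{L^\infty}$. Hence it suffices to find, for each $\omega$, an eigenvalue for $u_0^\omega$ with $\Im z\ge e^{-O(n)}$.

\step{1}{The data and its transfer matrices.}
Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. For a large universal integer $\Lambda$ we set
\[
u_0(x)=\alpha\sum_{j=1}^{n+1}\varphi(x-x_j),\qquad x_j=\Lambda^j,\qquad\alpha=\frac\pi{n+2}.
\]
This has the required size and support. The implicit constants below do not depend on $\Lambda$, $n$ or $\omega$.

Let $u=u_0^\omega$, and let $\sigma_j$ be the sign of the $j$-th bump. In the variables $w_1=e^{izx}\psi_1$, $w_2=e^{-izx}\psi_2$ the system \eqref{ZS} becomes
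\[
w_1'=ue^{2izx}w_2,\qquad w_2'=-\bar ue^{-2izx}w_1 .
\]
We take $w=(1,0)$ for $x\le0$, and denote by $w^j(z)$ the value of $w$ just after the $j$-th bump. This is an entire function of $z$, with $|w^j|=1$ for real $z$. Any zero of $w_1^{n+1}$ in the upper half-plane is an eigenvalue.

We work in the convex region where $|z|\le20/\Lambda$ and $|\Im z|\le1/x_{n+1}$. There the coefficients of the system have $L^1$ norm $O(1)$, so Gronwall's inequality gives
\begin{equation}\label{w-der}
|w^j|\lesssim1,\qquad|\partial_zw^j|\lesssim\alpha\sum_{i\le j}x_i\lesssim\alpha x_j .
\end{equation}
On the $j$-th bump we have $e^{\pm2izx}=e^{\pm2izx_j}+O(\Lambda^{-1})$. Therefore
\begin{equation}\label{w-step}
w^j=R(\sigma_je^{2izx_j})\,w^{j-1}+O(\alpha/\Lambda),\qquad R(\zeta)=\begin{pmatrix}\cos\alpha&\zeta\sin\alpha\\-\zeta^{-1}\sin\alpha&\cos\alpha\end{pmatrix}.
\end{equation}

\step{2}{Aligning the phases.}
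To a unit vector $w\in\mathbb C^2$ we associate the angle $\theta\in[0,\frac\pi2]$ with $|w_1|=\cos\theta$. This is a Lipschitz function of $w$. We claim that for $1\le j\le n$ there are real $\xi_j$, with $|\xi_j|\le\sum_{i\le j}\pi/x_i$, so that the angle $\theta_j$ of $w^j(\xi_j)$ satisfies
\begin{equation}\label{angle}
\Big|\theta_j-\frac{(j+1)\alpha}2\Big|\le\frac\alpha{10}.
\end{equation}

For $j=1$ we take $\xi_1=0$, which gives $\theta_1=\alpha$. Assume that \eqref{angle} holds for some $j<n$, and let $\tau=(j+2)\alpha/2$, so that $\tau\le\frac\pi2-\frac\alpha2$. As $\zeta$ runs over the unit circle, the modulus of the first component of $R(\zeta)w^j(\xi_j)$ takes all values between $|\cos(\theta_j+\alpha)|$ and $\cos(\theta_j-\alpha)$. By \eqref{angle}, this range contains $\cos\tau$. We fix a corresponding $\zeta$, and choose $\xi_{j+1}$ so that
\[
|\xi_{j+1}-\xi_j|\le\pi/x_{j+1},\qquad\sigma_{j+1}e^{2i\xi_{j+1}x_{j+1}}=\zeta .
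\]
Then \eqref{w-der} and \eqref{w-step} give
\[
w^{j+1}(\xi_{j+1})=R(\zeta)w^j(\xi_j)+O(\alpha/\Lambda).
\]
Hence $\theta_{j+1}=\tau+O(\alpha/\Lambda)$, which proves the claim if $\Lambda$ is large enough.

\step{3}{The eigenvalue.}
Let $(A,B)=w^n(\xi_n)$, and consider the function
\[
F(z)=A\cos\alpha+\sigma_{n+1}e^{2izx_{n+1}}B\sin\alpha .
\]
By \eqref{angle} we have $\frac\pi2-\theta_n\in[0.4\alpha,0.6\alpha]$. So for large $n$ we have $|A|\approx\alpha$ and $|A/B|\cot\alpha\in[0.3,0.7]$. Thus $F$ has a zero $z_0$ with
\[
|\Re z_0-\xi_n|\le\pi/x_{n+1},\qquad0.17\le x_{n+1}\Im z_0\le0.61 .
\]
On the circle $|z-z_0|=1/(10x_{n+1})$ we have
\[
|F(z)|=|A|\cos\alpha\,\big|1-e^{2i(z-z_0)x_{n+1}}\big|\gtrsim\alpha ,
\]
while \eqref{w-der} and \eqref{w-step} give $w_1^{n+1}(z)=F(z)+O(\alpha/\Lambda)$. For large $\Lambda$, Rouch\'e's theorem provides a zero $z$ of $w_1^{n+1}$ inside this circle. It satisfies $\Im z\gtrsim\Lambda^{-n-1}$, which concludes the proof of Theorem~\ref{t:sharp}.

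\end{document}
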